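\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the uniqueness of the infinite cluster\\
in the Poisson driven random connection model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the random connection model (RCM) on the points of a Poisson process.
Chebunin and Last proved that the infinite clusters of a stationary marked RCM
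with finite mean degree are deletion stable, and deduced that an irreducible
model of this kind has at most one infinite cluster. We give a short and
self-contained proof of these results. It rests on one inequality for the number
of large clusters adjacent to a point, valid in every RCM with a finite
intensity measure. This inequality follows from the Mecke equation and the bound
$y\le e^y$, and Fatou's lemma carries it over to Euclidean space. Neither
analytic properties of the cluster density nor ergodicity are used. The proof
also shows that no integrability condition on the connection function is needed.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $\eta$ be a Poisson process on a complete separable metric space $\BX$,
whose intensity measure $\lambda$ is diffuse and locally finite. Fix a symmetric
measurable {\em connection function} $\varphi\colon\BX^2\to[0,1]$. Given $\eta$,
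join any two of its points $x\ne y$ by an edge with probability $\varphi(x,y)$,
making all these decisions independently. The resulting graph $\xi$ is the
{\em random connection model} (RCM); see \cite{Pen91,MeesterRoy}. It is called
{\em stationary marked} if $\BX=\R^d\times\BM$, the measure $\lambda$ is a
multiple of Lebesgue measure times a mark distribution on $\BM$, and $\varphi$
is invariant under translations of $\R^d$. Boolean models and weight-dependent
RCMs are of this form.

The connected components of $\xi$ are its {\em clusters}. In the terminology of
Chebunin and Last \cite{CL}, the infinite clusters are {\em deletion stable} if
almost surely there is no vertex whose removal leaves two or more infinite
pieces of its cluster. The model is {\em irreducible} if almost any two points,
when added to $\eta$, are connected with positive probability. The two main
results of \cite{CL} are that deletion stability is equivalent to uniqueness of
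the infinite cluster in an irreducible RCM \cite[Theorem 6.1]{CL}, and that
deletion stability holds in each stationary marked RCM whose typical vertex has
finite mean degree \cite[Theorem 11.1]{CL}. They combine to the uniqueness
theorem \cite[Theorem 12.1]{CL}. We prove all three statements, as Theorems
\ref{t:unique}, \ref{t:stable} and \ref{t:marked}, and do so without any
assumption on the degrees.

The hard part is deletion stability. Its proof in
\cite[Sections 7, 8, 10 and 11]{CL} develops the method of Aizenman, Kesten and
Newman \cite{AKN}, first brought to the continuum in \cite{Jiang11}. A spatial
Markov property and perturbation formulas lead to the differentiability of the
cluster density as a function of the intensity. A convexity property then allows
one to compare the derivatives under free and wired boundary conditions. We
replace all of this by Proposition \ref{p:finite} and a passage to the limit.

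The idea is as follows. Let $\varphi_\lambda(C)$ be the $\lambda$-integral of
the probability that a new point is joined to the cluster $C$. In the sum of the
sizes $|C|$ of all large clusters, a point is counted at most once. In the
corresponding sum of the $\varphi_\lambda(C)$, it is counted once for each large
cluster that it touches. But $\varphi_\lambda(C)$ can rarely be much bigger than
$|C|$, since at a slightly lower intensity such clusters would otherwise contain
more points than there are. So the second sum hardly exceeds the first, and this
leaves no room for points touching two infinite clusters.

The comparison of the volume of clusters with their boundary is due to
\cite{AKN}. Closest to our argument are two later versions of it for Bernoulli
percolation. Gandolfi, Grimmett and Russo \cite{GGR} dispensed with the cluster
density by using a large deviation estimate. Hutchcroft \cite{Hut20} used an
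exploration martingale to prove his two-ghost inequality, which has the same
error term $k^{-1/2}$ as Proposition \ref{p:finite}, and he pointed out that
his technique can be extended to give uniqueness on amenable transitive graphs.
See \cite{TranNguyen} for a version of that inequality for site percolation.
The formula for finite clusters behind Lemma \ref{l:change} goes back to Penrose
\cite{Pen91}, and the resulting change of intensity is an elementary finite
volume counterpart of \cite[Theorem 8.3]{CL}. Our proof of Theorem
\ref{t:unique} is a condensed form of the argument in \cite{CL}. Two points
appear to be new. The bound $y\le e^y$ makes both the exploration of clusters
and the concentration estimates unnecessary. And the resulting inequality does
not involve $\varphi$, so that it needs no boundary estimates and can itself
take the place of an integrability assumption.

The other known route to uniqueness is that of Burton and Keane \cite{BK}. It
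has been followed for several special cases of the stationary marked RCM; see
\cite{MeesterRoy,JaMoe17}. It uses ergodicity, separate modification arguments
for finitely and for infinitely many infinite clusters, and a comparison of the
number of trifurcations in a box with the number of connections leaving it. The
proof below needs no such case distinction or counting. The only results that it
quotes are the standard identities \eqref{e:Mecke} and \eqref{e:pgf} for the
Poisson process. We do not revisit the results of \cite{CL} on the cluster
density, which are of independent interest.

Section \ref{s:basics} fixes the notation. Section \ref{s:unique} relates
deletion stability to uniqueness, and Section \ref{s:finite} contains the
inequality for finite intensity measures. Section \ref{s:stable} derives
deletion stability in the stationary marked case, and Section \ref{s:marked}
concludes with the uniqueness theorem. The results can be summarized as follows.

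\bigskip
\noindent
{\bf Results for the general RCM:}
\begin{itemize}
\item Uniqueness of the infinite cluster implies deletion stability, and under
irreducibility the two are equivalent (Theorem \ref{t:unique}).
\item If $\lambda$ is finite, then the mean number of clusters of size at least
$k$ adjacent to a typical point exceeds the probability that its own cluster has
size at least $k$ by at most $2/\sqrt{k}$ (Proposition \ref{p:finite}).
\end{itemize}

\noindent
{\bf Results for the stationary marked RCM:}
\begin{itemize}
\item Deletion stability holds for every intensity and every connection function
(Theorem \ref{t:stable}).
\item In the irreducible case there is at most one infinite cluster
(Theorem \ref{t:marked}).
\end{itemize}

\section{Notation and basic properties of the RCM}\label{s:basics}

As $\lambda$ is diffuse, we may regard $\eta$ as a random countable set. A graph
is encoded by the counting measures of its vertices and edges, which provides
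the usual $\sigma$-field on graphs. We identify a cluster $C$ with its vertex
set and write $|C|$ for its cardinality. The notation $x\leftrightarrow y$ means
that $x$ and $y$ lie in the same cluster. If $x$ is a vertex of a graph $\mu$,
then $\mu-\delta_x$ is the graph obtained by removing $x$ and its edges.

Let $x_1,\ldots,x_n\in\BX$ be distinct. Almost surely none of them belongs to
$\eta$. We build $\xi^{x_1,\ldots,x_n}$ from $\xi$ by adding these points one at
a time, joining $x_i$ to each vertex $y$ already present with probability
$\varphi(x_i,y)$, independently of everything else. Thus
\begin{align}\label{e:nested}
\xi^{x_1,\ldots,x_n}-\delta_{x_n}=\xi^{x_1,\ldots,x_{n-1}},
\end{align}
where the right-hand side is $\xi$ if $n=1$. The cluster of $x$ in $\xi^x$ is
denoted by $C^x$.

For measurable $f\ge 0$ we have the {\em Mecke equation}
\begin{align}\label{e:Mecke}
\BE\sum^{\ne}_{x_1,\ldots,x_n\in\eta}f(x_1,\ldots,x_n,\xi)
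=\int\BE f(x_1,\ldots,x_n,\xi^{x_1,\ldots,x_n})\,\lambda^n(d(x_1,\ldots,x_n)),
\end{align}
where the sum is over $n$-tuples of distinct points. If $f$ depends on the graph
only through its vertex set, this is \cite[Theorem 4.4]{LastPenrose18}. The
general case follows by first averaging over the edges. We also use the
generating functional of the Poisson process \cite[Chapter 3]{LastPenrose18}:
for measurable $u\colon\BX\to[0,1]$,
\begin{align}\label{e:pgf}
\BE\prod_{y\in\eta}(1-u(y))=\exp\Big(-\int u\,d\lambda\Big).
\end{align}

For a vertex $x$ of a graph $\mu$ and $k\in\N\cup\{\infty\}$, let $N_k(x,\mu)$
be the number of clusters $C$ of $\mu-\delta_x$ which satisfy $|C|\ge k$ and
contain a neighbour of $x$. In particular, $N_\infty(x,\mu)$ is the number of
infinite pieces left of the cluster of $x$ after $x$ is removed.

\section{Irreducibility, deletion stability and uniqueness}\label{s:unique}

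This section deals with the general RCM. As in \cite{CL}, we call $\xi$
{\em irreducible} if
\begin{align*}
\BP(x\leftrightarrow y\text{ in }\xi^{x,y})>0,\quad
\lambda^2\text{-a.e.\ }(x,y)\in\BX^2,
\end{align*}
and we call its infinite clusters {\em deletion stable} if
\begin{align}\label{e:stable}
\BP(N_\infty(x,\xi^x)\ge 2)=0,\quad \lambda\text{-a.e.\ }x\in\BX.
\end{align}

\begin{theorem}\label{t:unique}
An irreducible RCM with deletion stable infinite clusters has almost surely at
most one infinite cluster. Conversely, if any RCM has almost surely at most one
infinite cluster, then \eqref{e:stable} holds.
\end{theorem}

For $n\in\N$ and $x,y\in\BX$ we put $z_0:=x$, $z_n:=y$ and
\begin{align*}
\varphi^{(n)}(x,y):=\int\prod_{i=1}^n\varphi(z_{i-1},z_i)\,
\lambda^{n-1}(d(z_1,\ldots,z_{n-1}))\in[0,\infty],
\end{align*}
so that $\varphi^{(1)}=\varphi$. Irreducibility enters only through the next
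lemma, whose conclusion is not affected by scaling $\lambda$.

\begin{lemma}\label{l:paths}
If $\xi$ is irreducible, then for $\lambda^2$-a.e.\ $(x,y)$ there is an $n\ge 2$
with $\varphi^{(n)}(x,y)>0$.
\end{lemma}
\begin{proof}
We can assume that $\lambda\ne 0$. By conditioning on $\eta$ and using
\eqref{e:Mecke}, we see that $G(x,y):=\sum_{n\ge 1}\varphi^{(n)}(x,y)$ is the
mean number of self-avoiding paths from $x$ to $y$ in $\xi^{x,y}$. Hence $G>0$
almost everywhere, and Fubini's theorem gives
\begin{align*}
\sum_{m,n\ge 1}\varphi^{(m+n)}(x,y)=\int G(x,z)G(z,y)\,\lambda(dz)>0
\end{align*}
for $\lambda^2$-a.e.\ $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
By \eqref{e:nested}, $N_\infty(x,\xi^x)$ is at most the number of infinite
clusters of $\xi$. This proves the second assertion.

For the first, call a graph $\mu$ {\em stable} if $N_\infty(z,\mu)\le 1$ for all
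its vertices $z$. By \eqref{e:stable} and \eqref{e:Mecke}, $\xi$ is almost
surely stable. By \eqref{e:Mecke} again, so is $\xi^{x_1,\ldots,x_m}$, for each
$m$ and $\lambda^m$-a.e.\ $(x_1,\ldots,x_m)$.

Let $A(x,y)$ be the event that $x$ and $y$ lie in different infinite clusters of
$\xi^{x,y}$. Fix $n\ge 1$ and add further points $z_1,\ldots,z_n$ one at a time.
Suppose that $A(x,y)$ occurs and that $x$ and $y$ first become connected when
$z_i$ is added. Then $z_i$ has neighbours in two infinite clusters of the
preceding graph, so that $\xi^{x,y,z_1,\ldots,z_i}$ is not stable. For
$\lambda^{n+2}$-a.e.\ $(x,y,z_1,\ldots,z_n)$ we therefore have
\begin{align*}
0&=\BP\big(A(x,y)\cap\{(x,z_1,\ldots,z_n,y)
\text{ is a path in }\xi^{x,y,z_1,\ldots,z_n}\}\big)\\
&=\BP(A(x,y))\,\varphi(x,z_1)\varphi(z_1,z_2)\cdots\varphi(z_n,y).
\end{align*}
The second equality holds since each edge of the path has an endpoint among the
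$z_i$, so that these edges are drawn independently of $\xi^{x,y}$. Integration
over $z_1,\ldots,z_n$ shows that $\BP(A(x,y))=0$ for $\lambda^2$-a.e.\ $(x,y)$
with $\varphi^{(n+1)}(x,y)>0$. As $n\ge 1$ was arbitrary, Lemma \ref{l:paths}
gives $\int\BP(A(x,y))\,\lambda^2(d(x,y))=0$. By \eqref{e:Mecke}, this integral
is the mean number of ordered pairs of vertices in different infinite clusters
of $\xi$.
\end{proof}

\section{An inequality for finite intensity measures}\label{s:finite}

Throughout this section $\lambda(\BX)<\infty$, so that $\xi$ is almost surely a
finite graph. The space $\BX$ and the connection function remain arbitrary.

\begin{proposition}\label{p:finite}
For each $k\in\N$,
\begin{align}\label{e:finite}
\int\BE N_k(x,\xi^x)\,\lambda(dx)
\le\int\BP(|C^x|\ge k)\,\lambda(dx)+\frac{2\lambda(\BX)}{\sqrt{k}}.
\end{align}
\end{proposition}

For a finite set $A\subset\BX$ let
\begin{align*}
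\varphi(A,x):=1-\prod_{y\in A}(1-\varphi(x,y)),\qquad
\varphi_\lambda(A):=\int\varphi(A,x)\,\lambda(dx).
\end{align*}
Thus $\varphi(A,x)$ is the probability that a new point $x$ is joined to some
point of $A$. Sums over $C$ will run over the clusters of $\xi$.

\begin{lemma}\label{l:change}
For each $s>0$,
\begin{align*}
\BE\sum_C|C|\,s^{|C|}e^{(1-s)\varphi_\lambda(C)}=s\lambda(\BX).
\end{align*}
\end{lemma}
\begin{proof}
Let $\BP_s$ and $\BE_s$ refer to the RCM with intensity measure $s\lambda$. A
set $A=\{x_1,\ldots,x_n\}$ is a cluster of $\xi^{x_1,\ldots,x_n}$ if and only if
the edges within $A$ form a connected graph on $A$ and there is no edge between
$A$ and $\eta$. These two events are independent. The probability $g(A)$ of the
first does not depend on $s$. By \eqref{e:pgf}, the second has
$\BP_s$-probability $e^{-s\varphi_\lambda(A)}$. Hence \eqref{e:Mecke} gives, for
measurable $f\ge 0$,
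\begin{align*}
\BE_s\sum_Cf(C)=\sum_{n=1}^\infty\frac{s^n}{n!}
\int f(A)g(A)e^{-s\varphi_\lambda(A)}\,\lambda^n(d(x_1,\ldots,x_n)).
\end{align*}
Comparing this with the same formula at $s=1$, we obtain
\begin{align*}
\BE_s\sum_Cf(C)=\BE\sum_Cf(C)\,s^{|C|}e^{(1-s)\varphi_\lambda(C)}.
\end{align*}
For $f(C)=|C|$ the left-hand side is the mean number of vertices, which is
$s\lambda(\BX)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:finite}]
Given $\xi$, an added point $x$ has a neighbour in the cluster $C$ with
probability $\varphi(C,x)$. This proves the first of the identities
\begin{align}\label{e:sums}
\begin{split}
\BE\sum_{C:|C|\ge k}\varphi_\lambda(C)&=\int\BE N_k(x,\xi^x)\,\lambda(dx),\\
\BE\sum_{C:|C|\ge k}|C|&=\int\BP(|C^x|\ge k)\,\lambda(dx),
\end{split}
\end{align}
and the second is \eqref{e:Mecke} with $n=1$.

Let $s\in(0,1)$ and $|C|\ge k$. From $y\le e^y$ and $1\le|C|/k$ we get
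\begin{align*}
(1-s)\varphi_\lambda(C)+|C|\log s
\le\frac{|C|}{k}\,s^{|C|}e^{(1-s)\varphi_\lambda(C)}.
\end{align*}
Since $-\log s\le(1-s)/s$, it follows that
\begin{align*}
\varphi_\lambda(C)\le\frac{|C|}{s}
+\frac{|C|\,s^{|C|}e^{(1-s)\varphi_\lambda(C)}}{(1-s)k}.
\end{align*}
Sum over the clusters with $|C|\ge k$ and take expectations. By \eqref{e:sums}
and Lemma \ref{l:change},
\begin{align*}
\int\BE N_k(x,\xi^x)\,\lambda(dx)
\le\frac{1}{s}\int\BP(|C^x|\ge k)\,\lambda(dx)+\frac{s\lambda(\BX)}{(1-s)k}.
\end{align*}
Now choose $s$ such that $1/s=1+1/\sqrt{k}$. Then $s/(1-s)=\sqrt{k}$, and
\eqref{e:finite} follows because the integral on the right is at most
$\lambda(\BX)$.
\end{proof}

\section{Deletion stability in the stationary marked case}\label{s:stable}

Let $d\ge 1$ and $t>0$, and let $\BQ$ be a probability measure on a complete
separable metric space $\BM$. From now on $\xi$ is a
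{\em stationary marked RCM}. This means that $\BX=\R^d\times\BM$, that
$\lambda(d(x,p))=t\,dx\,\BQ(dp)$, and that
\begin{align*}
\varphi((x,p),(y,q))=\varphi((0,p),(y-x,q)),\quad (x,p),(y,q)\in\BX.
\end{align*}
Nothing else is assumed, so vertices may have infinite degree. Since $\lambda$
and $\varphi$ are translation invariant, the translate of $\xi^{(x,p)}$ by $-x$
has the same law as $\xi^{(0,p)}$. We refer to this as {\em stationarity}.

\begin{theorem}\label{t:stable}
In every stationary marked RCM the infinite clusters are deletion stable.
\end{theorem}

Let $o:=(0,Q_0)$ be the {\em typical vertex}, whose mark $Q_0$ has law $\BQ$ and
is independent of $\xi$. We abbreviate $N_k:=N_k(o,\xi^o)$. For a Borel set
$W\subset\R^d$ and a graph $\mu$, let $\mu[W]$ be the subgraph induced by the
vertices in $W\times\BM$.

\begin{lemma}\label{l:infinite}
For each $k\in\N$ we have $\BE N_k\le\BP(|C^o|\ge k)+2/\sqrt{k}$.
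\end{lemma}
\begin{proof}
Let $I:=(0,1)^d$ and $n\in\N$. We apply Proposition \ref{p:finite} to $\xi[nI]$,
which is a RCM whose intensity measure has total mass $tn^d$. On the right-hand
side of \eqref{e:finite} we bound the cluster of $(x,p)$ in the box by its
cluster in the whole space. Then we write $x=nu$ with $u\in I$, move $x$ to the
origin by stationarity, and divide by $tn^d$. The result is
\begin{align}\label{e:box}
\int_I\BE N_k\big(o,\xi^o[n(I-u)]\big)\,du\le\BP(|C^o|\ge k)+\frac{2}{\sqrt{k}}.
\end{align}

For each $u\in I$ the boxes $n(I-u)$ increase to $\R^d$. Take any finite number
$m$ of the clusters counted by $N_k$, and choose in each of them a connected set
of $k$ vertices containing a neighbour of $o$. For large $n$ all these sets lie
in $n(I-u)\times\BM$. They then belong to $m$ different clusters of
$\xi[n(I-u)]$, since passing to a subgraph creates no connections. Hence
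\begin{align*}
N_k\le\liminf_{n\to\infty}N_k\big(o,\xi^o[n(I-u)]\big),
\end{align*}
and the assertion follows from \eqref{e:box} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
For $k=1$, Lemma \ref{l:infinite} gives $\BE N_1\le 3$. So almost surely $C^o$
consists of $o$ and finitely many clusters of $\xi$, and is therefore infinite
if and only if $N_\infty\ge 1$. Since $N_\infty\le N_k$, letting $k\to\infty$ in
Lemma \ref{l:infinite} yields
\begin{align*}
\BP(N_\infty\ge 1)+\BP(N_\infty\ge 2)\le\BE N_\infty
\le\BP(|C^o|=\infty)=\BP(N_\infty\ge 1).
\end{align*}
Thus $\BP(N_\infty\ge 2)=0$. This means that
$\BP(N_\infty((0,p),\xi^{(0,p)})\ge 2)=0$ for $\BQ$-a.e.\ $p$, and
\eqref{e:stable} follows by stationarity.
\end{proof}

\begin{remark}\rm
The geometry of $\R^d$ is used only in Lemma \ref{l:infinite}, through the fact
that a large box, seen from a uniformly chosen point in it, exhausts the space.
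This is a familiar form of amenability. Some such input is necessary. The
Boolean model in the hyperbolic plane has infinitely many infinite clusters for
a range of intensities \cite{Tykesson07}, although Proposition \ref{p:finite}
applies to its restriction to any bounded window.
\end{remark}

\section{The stationary marked RCM: uniqueness}\label{s:marked}

We arrive at the uniqueness theorem, in the setting of Section \ref{s:stable}.

\begin{theorem}\label{t:marked}
If a stationary marked RCM is irreducible, then with probability one it has at
most one infinite cluster.
\end{theorem}
\begin{proof}
The infinite clusters are deletion stable by Theorem \ref{t:stable}, so that
Theorem \ref{t:unique} applies.
\end{proof}

\begin{remark}\rm
Theorems \ref{t:stable} and \ref{t:marked} hold at every intensity, including
the critical one. They contain \cite[Theorems 11.1 and 12.1]{CL}, where it is
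assumed in addition that
\begin{align*}
\iint\varphi((0,p),(x,q))\,dx\,\BQ^2(d(p,q))<\infty.
\end{align*}
Criteria for irreducibility, and their verification for Boolean and
weight-dependent models, can be found in \cite[Sections 5 and 12]{CL}.
\end{remark}

\end{document}
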